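\documentclass[letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the\\ Ordinal Minimax Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The ordinal minimax theorem of Brandt, Brill, and Suksompong states that any two \emph{weak saddles} of a finite zero-sum game are interchangeable and induce the same subgame up to relabeling. We give a short, self-contained proof. It rests on one observation: the rows of one generalized saddle point and the columns of another always enclose a generalized saddle point.
\end{abstract}

\noindent\textbf{JEL Classification Code: }C72

\section{Introduction}

If a matrix game has two saddle points, then they have the same payoff, and the row of one forms a saddle point with the column of the other. These properties are known as \emph{equivalence} and \emph{interchangeability}. Many games have no saddle point. The minimax theorem of \citet{vN28} restores existence, with both properties intact, by letting the players randomize.

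\citet{Sh53,Sh64} proposed a remedy that needs only ordinal preferences. Each player selects a set of actions, and the two sets form a \emph{generalized saddle point (GSP)} if, against the opponent's set, every omitted action is dominated by a selected one. Minimal GSPs are called \emph{saddles}. Shapley proved that there is only one saddle when dominance is strict. When dominance is weak, uniqueness holds in tournament games \citep{Du88} and confrontation games \citep{DL96}, but not in general. \citet*{BBS16} found the general statement, their \emph{ordinal minimax theorem}: weak saddles are interchangeable and equivalent. They recently used it to show that finding a weak saddle of a zero-sum game is NP-hard \citep{BBS26}.

The only earlier proof we know of is the original one. It takes four dominance maps between two saddles and distinguishes two cases. If all four are bijections, it compares sums of payoffs. Otherwise it derives inequalities between sets of entries indexed by preimages, propagates them along paths in two auxiliary digraphs, and obtains a smaller GSP of a subgame, which a separate lemma lifts to the whole game.

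In this paper, we show that for any two weak GSPs $R_1\times C_1$ and $R_2\times C_2$, minimal or not, the crossed product $R_1\times C_2$ contains a weak GSP. Interchangeability is a formal consequence of this statement. Equivalence then follows because the columns of a saddle determine its subgame, and so do its rows. The argument needs no case distinction, preimages, digraphs, lifting, or sums.

Some of the ingredients are borrowed. The idea of composing dominance maps and keeping their periodic points is due to \citet{BBS16}. We define the maps on the whole game and compose them so that they lead into the crossed product rather than back into one of the saddles. Reaching the periodic points through an idempotent power is a standard device for finite semigroups, familiar from the theory of graph cores \citep[see][]{HN92}. For $0$--$1$ matrices, inequality~\eqref{eq:move} below says that a pair of maps is a \emph{Tukey morphism} from a relation to itself, and it is well known that such morphisms compose \citep[see, e.g.,][]{BCE23}.

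\section{Preliminaries}

A \emph{zero-sum game} is a real matrix $A$ with a finite nonempty set $R$ of rows and a finite nonempty set $C$ of columns. The entry $a(r,c)$ is what the column player pays the row player. Whenever we write a product $R'\times C'$, the sets $R'\subseteq R$ and $C'\subseteq C$ are nonempty. The corresponding submatrix $A|_{R'\times C'}$ is called a \emph{subgame}.

For rows $r$ and $r'$, we write $r'\ge_{C'} r$ if $a(r',c)\ge a(r,c)$ for all $c\in C'$. For columns $c$ and $c'$, we write $c'\le_{R'} c$ if $a(r,c')\le a(r,c)$ for all $r\in R'$. In both cases the primed action \emph{weakly dominates} the other with respect to the given set. A product $R'\times C'$ is a \emph{weak GSP} if there are maps $f\colon R\to R'$ and $g\colon C\to C'$ such that
\[
f(r)\ge_{C'} r\quad\text{for all } r\in R
\qquad\text{and}\qquad
g(c)\le_{R'} c\quad\text{for all } c\in C.
\]
We call $f$ and $g$ \emph{dominance maps}.\footnote{The usual definition imposes these conditions only on actions outside $R'$ and $C'$. The two versions agree because every action weakly dominates itself.} A \emph{weak saddle} is an inclusion-minimal weak GSP. Since $R\times C$ is a weak GSP and every weak GSP contains a minimal one, every game has a weak saddle. Figure~\ref{fig:examples} gives two examples.

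\begin{figure}[htb]
\[
A_1=\left(\begin{array}{cc|cc}
1&0&1&0\\
0&1&0&1\\ \hline
1&0&0&1\\
0&1&1&0
\end{array}\right)
\hspace{2cm}
A_2=\begin{pmatrix}1&1\\0&2\end{pmatrix}
\]
\caption{Each of the four blocks of $A_1$ is a weak saddle. In $A_2$, both the top left entry and the whole matrix are weak GSPs, but the top row is not. Thus weak GSPs in general are not interchangeable.}
\label{fig:examples}
\end{figure}

We write composition of maps as juxtaposition. If $h$ maps a set of at most $m$ elements to itself and $n=m!$, then $h^n$ is \emph{idempotent}, i.e., $h^nh^n=h^n$. Indeed, every sequence $x,h(x),h^2(x),\dots$ enters a cycle within $m\le n$ steps, and the length of this cycle divides~$n$.

\section{The Result}

The following lemma is what remains of interchangeability when minimality is dropped.

\begin{lemma}\label{lem:cross}
If $R_1\times C_1$ and $R_2\times C_2$ are weak GSPs, then $R_1\times C_2$ contains a weak GSP.
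\end{lemma}

\begin{proof}
For $i\in\{1,2\}$, let $f_i$ and $g_i$ be dominance maps of $R_i\times C_i$. For all $r\in R$ and $c\in C$, we have $f_i(r)\in R_i$ and $g_i(c)\in C_i$, and therefore
\[
a(f_i(r),c)\;\ge\; a(f_i(r),g_i(c))\;\ge\; a(r,g_i(c)).
\]
Using this for $i=1$ and then for $i=2$ gives
\[
a(f_1f_2(r),c)\;\ge\; a(f_2(r),g_1(c))\;\ge\; a(r,g_2g_1(c)).
\]
Choose $n\ge1$ such that $f=(f_1f_2)^n$ and $g=(g_2g_1)^n$ are both idempotent. Applying the last inequality $n$ times yields
\begin{equation}\label{eq:move}
a(f(r),c)\;\ge\; a(r,g(c))\qquad\text{for all } r\in R \text{ and } c\in C. \tag{$\ast$}
\end{equation}
By idempotence and two applications of \eqref{eq:move},
\[
a(f(r),c)=a(ff(r),c)\;\ge\; a(f(r),g(c))\;\ge\; a(r,gg(c))=a(r,g(c))
\]
for all $r$ and $c$. The first inequality says that $g(c)\le_{f(R)}c$, and the second that $f(r)\ge_{g(C)}r$. Hence $f(R)\times g(C)\subseteq R_1\times C_2$ is a weak GSP.
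\end{proof}

The ordinal minimax theorem now follows quickly.

\begin{theorem}[\citealp{BBS16}]\label{thm:main}
Any two weak saddles $R_1\times C_1$ and $R_2\times C_2$ of a zero-sum game $A$ have the following properties.
\begin{enumerate}
\item[(i)] Interchangeability: $R_1\times C_2$ and $R_2\times C_1$ are weak saddles.
\item[(ii)] Equivalence: $A|_{R_1\times C_1}$ and $A|_{R_2\times C_2}$ coincide up to a permutation of the rows and a permutation of the columns. In particular, they have the same dimensions and the same multiset of entries.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:cross}, $R_1\times C_2$ contains a weak GSP and hence a weak saddle $R'\times C'$. Applied to $R'\times C'$ and $R_1\times C_1$, the lemma gives a weak GSP inside $R'\times C_1\subseteq R_1\times C_1$, so $R'=R_1$ by minimality. Applied to $R_2\times C_2$ and $R'\times C'$, it gives a weak GSP inside $R_2\times C'\subseteq R_2\times C_2$, so $C'=C_2$. Thus $R_1\times C_2$ is a weak saddle. Exchanging the indices shows the same for $R_2\times C_1$.

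(ii) Let $R'\times C'$ be any weak saddle, and let $M$ be the set of coordinatewise maximal row vectors of $A|_{R\times C'}$. Each vector in $M$ is weakly dominated by, and hence equal to, a row of $A|_{R'\times C'}$. Form $R''\subseteq R'$ by picking one such row for each vector in $M$. Then $R''\times C'$ is a weak GSP, because every row vector of $A|_{R\times C'}$ lies weakly below a maximal one, and dominance between columns survives the deletion of rows. By minimality, $R''=R'$. So the rows of $A|_{R'\times C'}$ are the vectors in $M$, each occurring once.

Since $M$ depends only on $C'$, weak saddles with the same column set have the same subgame up to a permutation of the rows. Symmetrically, weak saddles with the same row set have the same subgame up to a permutation of the columns. By (i), $R_2\times C_1$ is a weak saddle. Hence permuting rows turns $A|_{R_1\times C_1}$ into $A|_{R_2\times C_1}$, and permuting columns turns the latter into $A|_{R_2\times C_2}$.
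\end{proof}

\section{Consequences and Remarks}

Mixed equilibria are the pairs of strategies that are optimal for each player separately. Weak saddles admit a similar description.

\begin{corollary}
A product $R'\times C'$ is a weak saddle if and only if $R'$ is inclusion-minimal among the row sets of weak GSPs and $C'$ is inclusion-minimal among their column sets.
\end{corollary}

\begin{proof}
Let $R'\times C'$ be a weak saddle. If $R''\subseteq R'$ is the row set of a weak GSP, then $R''\times C'$ contains a weak GSP by Lemma~\ref{lem:cross}, so $R''=R'$. Columns are treated in the same way. Conversely, since every weak GSP contains a weak saddle, a minimal row set is the row set of a weak saddle, and a minimal column set is the column set of one. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

A product $R'\times C'$ is a \emph{strict GSP} if every row outside $R'$ is dominated with respect to $C'$ by a row in $R'$, and every column outside $C'$ is dominated with respect to $R'$ by a column in $C'$, with all inequalities strict. A \emph{strict saddle} is a minimal strict GSP. \citet{BBS16} derived Shapley's uniqueness theorem from interchangeability. The description of weak saddles by maximal rows shortens this derivation as well.

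\begin{corollary}[cf.\ \citealp{Sh53}]
A zero-sum game has exactly one strict saddle, and this saddle contains all weak saddles.
\end{corollary}

\begin{proof}
Let $R_1\times C_1$ be a weak saddle and $R'\times C'$ a strict GSP. The latter contains a weak saddle $R_2\times C_2$. Since $R_1\times C_2$ is a weak saddle, the proof of Theorem~\ref{thm:main}(ii) shows that the rows in $R_1$ are maximal with respect to $C_2$. Rows outside $R'$ are strictly dominated with respect to $C_2\subseteq C'$, so $R_1\subseteq R'$. Likewise, $C_1\subseteq C'$.

The intersection $R^*\times C^*$ of all strict GSPs therefore contains all weak saddles and is nonempty. Every row outside $R^*$ is omitted from some strict GSP and so is strictly dominated with respect to $C^*$. The dominating row can be chosen maximal with respect to $C^*$. It is then not strictly dominated itself and thus lies in $R^*$. The same holds for columns, so $R^*\times C^*$ is a strict GSP contained in every other one.
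\end{proof}

We close with two remarks on the assumptions.

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only that the order on payoffs is reflexive, transitive, and antisymmetric. It applies without change to payoffs in any partially ordered set, such as vectors compared coordinatewise.
\end{remark}

\begin{remark}
Some appeal to finiteness is unavoidable. Let $R=C=\mathbb{Z}$, let $a(k,k)=a(k,k+1)=2^k$, and let all other entries be $0$. Write $E$ and $O$ for the even and odd integers. Both $E\times E$ and $O\times O$ are weak GSPs: an omitted row $k$ is dominated by row $k+1$, and an omitted column $k$ by column $k-1$. Both are minimal, because a weak GSP inside either of them that contains column $k$ must contain row $k$, and then column $k$ dominates no other column of its parity. Yet the two subgames have different entries. Moreover, $E\times O$ contains no weak GSP, since the largest entry of an odd column occurs only in an odd row. Thus Lemma~\ref{lem:cross} and both parts of Theorem~\ref{thm:main} fail for this infinite game.
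\end{remark}

\end{document}
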